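# Exact Threshold for Zonal Flow Generation by Rossby and Drift Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a meridional Rossby or drift wave generates a zonal flow in the Charney–Hasegawa–Mima equation and its extended version. The usual four-mode truncation is replaced by an exact criterion in Bessel functions, valid for every amplitude, modulation wavenumber and deformation radius. We prove that this criterion also governs the full nonlinear equations, for disturbances sharing the zonal period of the wave. On one side of it the wave is stable for all time, however many longer modes the box admits. On the other side, arbitrarily small disturbances produce a zonal flow of finite amplitude. The true threshold always lies below the truncated one, and strong waves can regain stability in windows which the truncation misses. Just above threshold, we give an all-time bound on the depletion of the wave.

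## I. Introduction

A uniform train of nonlinear waves can be destroyed by slow variations of its own amplitude and phase. This modulational instability (MI) is best known from water waves [1]. For Rossby waves on a rotating planet, and for drift waves in a magnetised plasma, the growing modulation can be a zonal flow. MI is therefore one of the basic routes to jet formation.

The simplest setting is the Charney–Hasegawa–Mima (CHM) equation, together with its extended plasma version (EHM). Quinn et al. [2] reviewed MI in these models. Their central configuration is a meridional carrier wave with a zonal modulation, and their analysis uses the four-mode truncation (4MT). This leaves two questions. The discarded satellites are not small for a strong wave, so the true threshold is not determined. Also, a linear calculation cannot show that a wave below threshold survives, since nonlinear interactions might slowly feed the longer modes.

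Here we answer both questions for this configuration. In Sec. III we find the exact criterion, which for CHM is the single inequality (11). In Sec. IV we prove our main result, that this criterion separates nonlinear stability from nonlinear instability. In Sec. V we bound the saturated state just above threshold. All results are analytical and involve no truncation or scale separation.

## II. Basic Models and Their Invariants

### A. Charney–Hasegawa–Mima model and its extension

Both models can be written as

$$
\partial_t\zeta+\beta\,\partial_x\psi+\{\psi,\zeta\}=0,\qquad \zeta=\nabla^2\psi-F(\psi-s\bar\psi). \tag{1}
$$

Here $\{f,g\}=f_xg_y-f_yg_x$, the bar is the average over $x$, and $F=1/\rho^2\ge0$, with $\rho$ the deformation or Larmor radius. The choice $s=0$ gives CHM and $s=1$ gives EHM. We use the standard EHM, in which the whole of $\zeta$ is advected [3,4]; the real-space equation displayed in [2] has only $\nabla^2\psi$ in the bracket.

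We consider smooth periodic solutions of zero mean. They exist for all time by the same argument as for the two-dimensional Euler equation.

### B. Carrier wave and nonlinearity parameter

The carrier has wave vector $(p,0)$, Fourier amplitude $\Psi_0$ and nonlinearity $M=\Psi_0p^3/\beta$, as in [2]. We choose units with $p=\beta=1$ and put

$$
K=1+F,\qquad F_0=(1-s)F,\qquad \kappa_0^2=K-F_0 .
$$

Thus $\kappa_0=1$ for CHM and $\kappa_0=\sqrt{1+F}$ for EHM. We work in the frame moving at the phase speed $-1/K$, where the carrier is the steady state

$$
\zeta_0=\mu\sin x,\qquad \psi_0=-\zeta_0/K,\qquad \mu=2KM>0 .
$$

The box has period $2\pi$ in $x$ and $2\pi/q$ in $y$. It contains every solution started from the carrier, a modulation $(0,q)$ and its satellites. We write $\langle\cdot\rangle$ for the box average, $(f,g)=\langle fg^*\rangle$ and $\|f\|^2=(f,f)$.

### C. Conserved quantities

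Define the bounded symmetric operator $L\zeta=\zeta+K\psi$. It multiplies $e^{i(nx+\kappa y)}$ by

$$
\ell_n=\frac{n^2+\kappa^2-1}{n^2+\kappa^2+F}\quad(n\ne0),\qquad \ell_0=\frac{\kappa^2-\kappa_0^2}{\kappa^2+F_0}. \tag{2}
$$

Equation (1) conserves the enstrophy and the energy $-\langle\psi\zeta\rangle$. It also transports the potential vorticity $y+\zeta$. Hence it conserves

$$
Z=\|\zeta\|^2,\qquad H=(L\zeta,\zeta),\qquad I_\kappa=\big\langle e^{-i\kappa(y+\zeta)}\big\rangle\quad(\kappa=q,2q,\dots).
$$

Since $L\zeta_0=0$, we have exactly $H=(L\xi,\xi)$ for the disturbance $\xi=\zeta-\zeta_0$. The only negative directions of $H$ are the zonal modes with $|\kappa|<\kappa_0$.

The Casimirs $I_\kappa$ vanish on the carrier. For any real $\zeta$ and $w$, Taylor's formula gives

$$
\Big|I_\kappa(\zeta+w)-I_\kappa(\zeta)+i\kappa\big\langle w\,e^{-i\kappa(y+\zeta)}\big\rangle\Big|\le\tfrac12\kappa^2\|w\|^2. \tag{3}
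$$

## III. Modulational Instability Without Truncation

The truncated problem was posed by Lorenz [5] and Gill [6], and was developed for CHM in [7] and for EHM in [8]. The untruncated problem has been studied by numerical Floquet analysis [9,10], by continued fractions in the viscous case [11], and by long-wave expansion [12]. Recently Chen et al. [13] applied Hamiltonian index theory to a related two-mode flow, using the factorisation that appears in (4) below. We know of no earlier closed form for the neutral curve.

### A. Linear dynamics of the satellites

With $\phi=\psi-\psi_0$, Eq. (1) becomes

$$
\partial_t\xi=A\xi-\{\phi,\xi\},\qquad A=-K^{-1}DL,\qquad D=\partial_x-\mu\cos x\,\partial_y . \tag{4}
$$

The operator $A$ preserves each *chain* $\xi=\sum_n\xi_ne^{i(nx+\kappa y)}$, which consists of a zonal mode and all its satellites. Take $\kappa>0$; negative $\kappa$ follows by conjugation. On this chain,

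$$
(D\xi)_n=in\xi_n-\tfrac{iz}{2}(\xi_{n-1}+\xi_{n+1}),\qquad z=\kappa\mu .
$$

Let

$$
b_\kappa=e^{i\kappa(y+\mu\sin x)}=\sum_nJ_n(z)\,e^{i(nx+\kappa y)} .
$$

The functions $e^{imx}b_\kappa$ form an orthonormal basis of eigenfunctions of $D$, with eigenvalues $im$. So $D$ is skew-adjoint and its kernel is spanned by $b_\kappa$. Since $A$ differs from $-D/K$ by a compact operator, its spectrum on the chain is discrete.

Stability will be decided by the sign of

$$
\Delta(\kappa,\mu)=J_0(z)^2+\ell_0W,\qquad W=\sum_{n\ne0}\frac{J_n(z)^2}{\ell_n}>0 . \tag{5}
$$

Note that $\Delta>0$ whenever $\kappa>\kappa_0$.

### B. Case $\Delta\ge0$

We first show that

$$
\Delta\ge0\ \Rightarrow\ (L\xi,\xi)\ge0\ \text{ for }\xi\perp b_\kappa, \tag{6}
$$

$$
\Delta>0\ \Rightarrow\ c\|\xi\|^2\le(L\xi,\xi)+C|(\xi,b_\kappa)|^2\ \text{ for all }\xi . \tag{7}
$$

Throughout, $c$ and $C$ are positive constants independent of the disturbance and of time.

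Both claims are immediate if $\ell_0>0$. If $\ell_0\le0$ and $J_0=0$, then $\Delta\ge0$ forces $\ell_0=\Delta=0$, and (6) is again immediate.

Otherwise, let $\xi\perp b_\kappa$ and put $H_+=\sum_{n\ne0}\ell_n|\xi_n|^2$. The Cauchy–Schwarz inequality gives $J_0^2|\xi_0|^2\le WH_+$. Therefore

$$
(L\xi,\xi)\ge\frac{\Delta}{J_0^2}H_+,\qquad \|\xi\|^2\le\Big(\frac1{\ell_1}+\frac W{J_0^2}\Big)H_+ .
$$

This proves (6). Splitting off the component of a general $\xi$ along $b_\kappa$ gives (7).

Now suppose that $\Delta\ge0$ and $A\xi=\gamma\xi$, with $\xi\neq0$ and $\operatorname{Re}\gamma\ne0$. Then $\xi$ lies in the range of $D$, so $\xi\perp b_\kappa$. Skewness of $D$ gives $(L\xi,\xi)=0$. By (6), $\xi$ minimises the form on $b_\kappa^\perp$, so $L\xi$ is parallel to $b_\kappa$. But then $A\xi=0$, a contradiction. There is no growing mode.

### C. Case $\Delta<0$

Here $\ell_0<0$. Let $e_0$ be the zonal mode. Let $P\ge1$ be the diagonal operator with entries $1/\ell_n$ for $n\ne0$ and $1$ for $n=0$. For $\lambda>0$, the operator $\lambda P+D$ has an inverse of norm at most $1/\lambda$. Define $v$ by

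$$
(\lambda P+D)v=\lambda e_0 . \tag{8}
$$

Then $(\lambda L^{-1}+D)v=0$ exactly when

$$
(1+1/|\ell_0|)\,v_0=1. \tag{9}
$$

In that case $L^{-1}v$ is a smooth eigenfunction of $A$ with eigenvalue $\lambda/K$.

The map $v_n\mapsto(-1)^nv_{-n}^*$ preserves (8), so $v_0$ is real. It is also continuous in $\lambda$. As $\lambda\to\infty$,

$$
v-e_0=-(\lambda P+D)^{-1}De_0\to0,
$$

and the left side of (9) tends to a number above one.

For the other limit, pairing (8) with $v$ gives $\|v\|\le1$. Hence $Dv\to0$ as $\lambda\to0$, and the part of $v$ orthogonal to $b_\kappa$ tends to zero. Pairing (8) with $b_\kappa$ gives $(Pv,b_\kappa)=J_0$. Consequently

$$
v_0\to J_0^2/(J_0^2+W).
$$

The left side of (9) then tends to a number below one, because $J_0^2<|\ell_0|W$. So (9) has a positive root.

The linear flow conserves $(L\xi,\xi)$. Letting $t\to-\infty$ shows that this form vanishes on the span of all unstable generalised eigenfunctions. The form is positive definite on $\{\xi_0=0\}$. The span is therefore one-dimensional, and its generator has $\xi_0\ne0$.

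### D. Criterion in closed form

For non-integer complex $\nu$, the Lerche–Newberger sum rule [14] states that

$$
\sum_n\frac{J_n(z)^2}{\nu^2-n^2}=\frac{\pi J_\nu(z)J_{-\nu}(z)}{\nu\sin\pi\nu}.
$$

Set $\nu^2=1-\kappa^2$. Then $1/\ell_n=1+K/(n^2-\nu^2)$ for $n\neq0$, and $1/\ell_0=1-K/(\nu^2+sF)$. Using $\sum J_n^2=1$, we find for $\kappa<\kappa_0$

$$
\frac{\Delta}{\ell_0}=1-K\left[\frac{\pi J_\nu J_{-\nu}}{\nu\sin\pi\nu}-\frac{sF\,J_0^2}{\nu^2(\nu^2+sF)}\right]. \tag{10}
$$

In EHM the value at $\nu=0$ is understood as a limit.

**Result 1.** *In CHM and EHM, a zonal modulation of wavenumber $\kappa>0$ is unstable if and only if $\Delta<0$. The unstable eigenvalue is then unique, simple and real, and its eigenfunction has a non-zero zonal part. For CHM the condition is $\kappa<1$ and*

$$
\boxed{\;\pi(1+F)\,J_\nu(z)J_{-\nu}(z)<\nu\sin\pi\nu,\qquad \nu=\sqrt{1-\kappa^2},\quad z=2(1+F)M\kappa .\;} \tag{11}
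$$

### E. Comparison with the four-mode truncation

Let $j\approx2.4048$ be the first of the positive zeros $j_k$ of $J_0$. We use the following classical facts on $0<z<j$ [15, Ch. XV]:

- $J_n>0$ for $n\ge0$, and $J_n'>0$ for $n\ge2$.
- $J_1/J_0=\sum_k2z/(j_k^2-z^2)$, which has positive derivative and exceeds $z/2$.

Take $\kappa<\kappa_0$ and put $g_n=J_n/J_0$. Then

$$
\Delta=J_0^2(1-R),\qquad R=2|\ell_0|\sum_{n\ge1}g_n^2/\ell_n .
$$

On $0<z<j$ the function $R$ rises from $0$ to $\infty$ with $\partial_\mu R>0$. Thus $\Delta$ has exactly one zero there, which we call $\mu_{\rm th}(\kappa)=2KM_{\rm th}(\kappa)$.

Keeping only $n=0,\pm1$ in (4) gives the 4MT growth rate,

$$
K^2\gamma^2=\tfrac12z^2|\ell_0|\ell_1-\ell_1^2,
$$

in agreement with [4,7]. Its threshold $M_4$ is at $z^2/2=\ell_1/|\ell_0|$. At that point either $z\ge j$, or $R>1$ because $g_1>z/2$. In both cases $M_{\rm th}<M_4$.

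For a lower bound, note that $\ell_n\ge\ell_1$ for $n\ne0$ and $1-J_0^2<\sum n^2J_n^2=z^2/2$. Hence

$$
\Delta>1-\tfrac12z^2(1+|\ell_0|/\ell_1).
$$

Substituting (2) in both estimates gives

$$
\frac{\kappa^2+F_0}{2K^3\kappa_0^2}<M_{\rm th}^2<M_4^2=\frac{\kappa^2+F_0}{2K^2(\kappa^2+K)(\kappa_0^2-\kappa^2)}. \tag{12}
$$

The ratio of the two bounds tends to one as $\kappa\to0$, which explains the accuracy of the 4MT for long modulations. For the values $F=0$, $\kappa=0.1$ used in [2], they give $M_{\rm th}=0.07071$ to four figures.

### F. Dependence on the modulation wavenumber

A box contains all harmonics of $q$, so we must know which becomes unstable first. Put $\sigma=\kappa^2$ and differentiate at fixed $\mu$. From (2) and $zJ_n'=nJ_n-zJ_{n+1}$,

$$
\begin{aligned}
\sigma\partial_\sigma\ln|\ell_0|&=-\frac{\sigma}{\kappa_0^2-\sigma}-\frac{\sigma}{\sigma+F_0},\\
\sigma\partial_\sigma\ln\ell_n^{-1}&\le\frac{\sigma}{\sigma+F_0}-\delta_{n,1}\qquad(n\ge1),\\
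\sigma\partial_\sigma\ln g_n^2&=n-z\frac{J_{n+1}}{J_n}+zg_1 .
\end{aligned}
$$

Combining these,

$$
\sigma\partial_\sigma\ln R\le\Big[zg_1-\frac{\sigma}{\kappa_0^2-\sigma}\Big]+\frac2W\sum_{n\ge1}\frac{(n-\delta_{n,1})J_n^2-zJ_nJ_{n+1}}{\ell_n}.
$$

On the curve $R=1$ the bracket is negative, since

$$
zg_1<2g_1^2\le\frac{\ell_1}{|\ell_0|}<\frac{\sigma}{\kappa_0^2-\sigma}.
$$

For the sum, we use $zJ_n=zJ_{n+1}'+(n+1)J_{n+1}>(n+1)J_{n+1}$. After a shift of index, the sum is less than

$$
\sum_{n\ge2}nJ_n^2\,(\ell_n^{-1}-\ell_{n-1}^{-1})<0 .
$$

Thus $\partial_\sigma R<0$ on $R=1$, and $M_{\rm th}$ increases strictly with $\kappa$. Its limit at $\kappa=0$ follows from (12). As $\kappa\to\kappa_0$, the relation $J_0^2=|\ell_0|W\to0$ forces $z\to j$.

**Result 2.** *The first threshold $M_{\rm th}(\kappa)$ satisfies (12). It increases strictly on $0<\kappa<\kappa_0$, from $[F_0/(2K^3\kappa_0^2)]^{1/2}$ to the finite value $j/(2K\kappa_0)$, whereas $M_4$ diverges at $\kappa_0$.*

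## IV. Nonlinear Dynamics

Arnold's theorems [16] do not apply when $q<\kappa_0$, because $H$ is then indefinite. The nonlinear stability results for Laplacian eigenmodes known to us concern the lowest eigenspace of a torus [17,18] and degree two on the sphere [19]. The idea of removing negative directions by Casimir constraints goes back to Arnold and was developed by Wolansky and Ghil [20] and Lin [21]; see also [22]. In the present problem the relevant Casimirs are explicit, and they give precisely the linear criterion.

We measure the distance from the carrier, allowing for a phase shift, by

$$
d(t)=\min_\theta\|\zeta(t)-\mu\sin(x-\theta)\|,\qquad \delta=d(0).
$$

For small $\delta$, the initial values of the invariants satisfy

$$
|H|\le C\delta^2,\qquad |Z-\mu^2/2|\le C\delta,\qquad |I_\kappa|\le\kappa\delta . \tag{13}
$$

These bounds hold for all time and are unaffected by translations.

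### A. Stability for all time

Suppose that $\Delta(mq,\mu)>0$ for every $m\ge1$. At a given time, translate in $x$ so that the minimising $\theta$ is zero. Then

$$
\xi=a\sin x+w,\qquad \|\xi\|=d,
$$

where $w$ contains neither of the modes $(\pm1,0)$.

The identity $Z-\mu^2/2=\mu a+d^2$ gives $|a|\le C(\delta+d^2)$. Applying (3) at $\zeta_0$ gives

$$
|(w,b_\kappa)|\le\delta+\tfrac12\kappa d^2 .
$$

We use (7) on the finitely many chains with $0<|\kappa|\le\kappa_0$. On all remaining modes of $w$, the multipliers (2) are bounded below by a positive constant. Since $H=(Lw,w)$,

$$
c\|w\|^2\le H+C\sum_{0<\kappa\le\kappa_0}|(w,b_\kappa)|^2 .
$$

Together these estimates give

$$
d(t)^2\le C\big(\delta^2+d(t)^4\big)
$$

at every time. Since $d$ is continuous, it follows that $d(t)\le C\delta$ for all $t$ when $\delta$ is small.

### B. Growth to finite amplitude

Suppose now that $\Delta(mq,\mu)<0$ for some $m$. We use a bootstrap argument of the type introduced by Guo and Strauss [23]. Let $\gamma$ be the largest growth rate in the box, and let $X$ be a real eigenfunction for it with $\|X\|=1$. Take $\xi(0)=\delta X$, so that $H=0$.

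Let $\Pi$ project onto the finitely many Fourier modes whose multiplier (2) is non-positive. Conservation of $H=0$ implies

$$
\|\xi\|\le C_1\|\Pi\xi\| \tag{14}
$$

at all times, with $C_1\ge1$.

Let $e$ be one of these modes. On its chain, the adjoint $A^\dagger$ is a compact perturbation of a skew-adjoint operator. The growth bound of the semigroup of such an operator is at most the larger of zero and the greatest real part of an eigenvalue [24, Sec. IV.2]. So the semigroup has norm at most $Ce^{3\gamma t/2}$. It commutes with $(A^\dagger)^2$, whose graph norm is equivalent to the norm of two derivatives in $x$. The one-dimensional Sobolev inequality therefore gives

$$
\|\nabla e^{tA^\dagger}e\|_\infty\le Ce^{3\gamma t/2}.
$$

Integration by parts gives, for any smooth $g$,

$$
|(\{\phi,\xi\},g)|\le\|\xi\|\,\|\nabla\phi\|\,\|\nabla g\|_\infty\le C\|\xi\|^2\|\nabla g\|_\infty .
$$

Testing Duhamel's formula for (4) against each $e$, we obtain

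$$
\|\Pi(\xi(t)-\delta e^{\gamma t}X)\|\le C\int_0^te^{3\gamma(t-\tau)/2}\|\xi(\tau)\|^2\,d\tau . \tag{15}
$$

As long as $\|\xi(\tau)\|\le2C_1\delta e^{\gamma\tau}$, the right side is at most $C_2(\delta e^{\gamma t})^2$. By (14), the assumed bound then persists while $C_2\delta e^{\gamma t}<1$.

Stop at the time when $\delta e^{\gamma t}$ equals a small fixed number $\vartheta$. The zonal part $\bar X$ is non-zero by Result 1 and lies in the range of $\Pi$. Hence

$$
\|\bar\zeta\|\ge\vartheta\|\bar X\|-C_2\vartheta^2>0,
$$

independently of $\delta$. No translate of the carrier has a zonal part, so $d\ge\|\bar\zeta\|$.

Finally, Result 2 shows that $M<M_{\rm th}(q)$ implies $\Delta(mq,\mu)>0$ for all $m$. This includes the case $mq=\kappa_0$, where $\Delta=J_0^2$ and $z<j$.

**Result 3.** *Consider the full equation (1), for any $F\ge0$, $s\in\{0,1\}$ and $q>0$.*

*(a) If $\Delta(mq,\mu)>0$ for all $m\ge1$, there are $\delta_0,C>0$ such that every solution with $d(0)\le\delta_0$ satisfies $d(t)\le C\,d(0)$ for all time.*

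*(b) If $\Delta(mq,\mu)<0$ for some $m$, there are smooth disturbances of arbitrarily small size $\delta$ whose zonal part reaches a size independent of $\delta$ at time $\gamma^{-1}\ln(1/\delta)+O(1)$.*

*In particular, for $q<\kappa_0$ the carrier is nonlinearly stable when $M<M_{\rm th}(q)$ and nonlinearly unstable when $M_{\rm th}(q)<M\le j/(2Kq)$.*

Only finitely many harmonics matter, and $\Delta$ is analytic in $\mu$ and equals one at $\mu=0$. So in each box, Result 3 decides all but a discrete set of amplitudes.

### C. Role of the deformation radius

For CHM, the lowest threshold is the long-wave limit in Result 2. It follows that the carrier is nonlinearly stable for every $q$ if and only if

$$
M^2\le\frac{F}{2(1+F)^3}.
$$

The right side is largest at $F=1/2$, where it equals $2/27$. The suppression of MI for $M\le\sqrt{2/27}$, found within the 4MT [2,7], is therefore exact and holds nonlinearly.

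### D. Strong waves: windows of stability

In the 4MT, a wave above threshold stays unstable as $M$ increases. The full equations behave differently.

Take $\kappa_0/2<q<\kappa_0$, so that only $\kappa=q$ matters. The carrier is stable if $J_0^2>|\ell_0|W$ and unstable under the reverse inequality. In particular, it is unstable at every zero of $J_0$. We have $W\le1/\ell_1$ and

$$
W=1-J_0^2+K\sum_{n\ne0}\frac{J_n^2}{n^2+q^2-1}\to1\qquad(z\to\infty),
$$

uniformly in these $q$, by dominated convergence. Also $J_0^2=(2/\pi z)[\cos^2(z-\pi/4)+o(1)]$.

As $q\to\kappa_0$ we have $\ell_0\to0$, and stable amplitudes extend up to $z\sim2/(\pi|\ell_0|)$. The number of intervals between consecutive zeros of $J_0$ containing stable amplitudes is asymptotic to $2/(\pi^2|\ell_0|)$. Thus stability and instability can alternate arbitrarily many times as $M$ increases.

For example, let $F=0$ and $q^2=0.9$, so that $|\ell_0|=1/9$ and $M_4\approx1.54$.

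- At $z=j$, where $M\approx1.27$, the wave is unstable. The 4MT predicts stability.
- At the first zero $z\approx3.8317$ of $J_1$, where $M\approx2.02$, the tabulated value is $J_0^2\approx0.162$. Here $|\ell_0|W\le(1-J_0^2)/(9\ell_2)<0.118$, so the wave is nonlinearly stable. The 4MT predicts instability.

## V. Saturation Near the Threshold

The nonlinear stage has been described by simulations and by truncated or quasilinear models [2,4,7,8]. The invariants also give a bound on it for the full equation.

### A. Landau coefficient

Fix $q<\kappa_0$, and evaluate everything in this subsection at $\mu=\mu_{\rm th}(q)$. Write $b=b_q$, so that $b_{mq}=b^m$. Define $f(x)$ and the neutral mode $u$ by

$$
L^{-1}b=fb,\qquad u=2\operatorname{Re}(fb).
$$

Let $G(Q)=(2/q)\sin qQ$, with derivatives evaluated at $Q=y+\mu_{\rm th}\sin x$. Then

$$
Lu=G',\qquad \langle uLu\rangle=2\Delta/\ell_0=0,\qquad G''u=2q\operatorname{Im}f+2\operatorname{Re}(iqfb^2).
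$$

Differentiating $\Delta/\ell_0=(L^{-1}b,b)$ with respect to $\mu$, and using $\partial_\mu R>0$, gives

$$
\Gamma:=2\langle G''u\sin x\rangle=2\,\partial_\mu(\Delta/\ell_0)>0 .
$$

Define

$$
\Lambda=-\tfrac13\langle G'''u^3\rangle+\min_r\big[\langle rLr\rangle-2\langle G''ur\rangle\big]. \tag{16}
$$

The minimum is over real $r$ of zero mean in the chains $0,\pm2q$, subject to

$$
\langle r\cos x\rangle=0,\qquad 2\mu_{\rm th}\langle r\sin x\rangle=-\|u\|^2,\qquad (r,b^2)=iq\,(u^2,b^2). \tag{17}
$$

The last two conditions keep $Z$ and $I_{2q}$ fixed to second order.

Result 2 gives $\Delta(mq,\mu_{\rm th})>0$ for $m\ge2$, so by (7) there is a unique minimiser $r$. Its Euler–Lagrange equation says that $Lr-G''u$ is a combination of $\sin x$, $\cos x$, $b^2$ and $b^{*2}$. In particular, $r$ is smooth.

### B. Bound on the depletion of the carrier

Assume $\Lambda>0$ and let $\mu=\mu_{\rm th}+h$, with $h\ge0$ small. Consider a time at which $d$ is small. Translate in $x$ as in Sec. IV A. Since $u$ has a non-zero zonal part, a translation in $y$ lets us write

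$$
\zeta=\mu\sin x+\varepsilon u+\varepsilon^2r+w,\qquad \varepsilon\ge0,
$$

where $w$ has no component along $\cos x$ or $e^{\pm iqy}$. Put

$$
\chi=\varepsilon+h^{1/2},\qquad E=\delta+\chi^3+\chi\|w\|+\|w\|^2 .
$$

If $w$ is omitted, (17) makes $Z-\mu^2/2$ and each $I_{mq}$ with $m\ge2$ of order $\chi^3$. Restoring $w$ and using (3) and (13), we find that $\langle w\sin x\rangle$ and each $(w,b^m)$ with $m\ge2$ are $O(E)$.

On the chain $q$, the form of $L$ is positive definite on $w$, which has no zonal part there. Using (7) on the higher chains and the Euler–Lagrange equation for $r$, we get

$$
c\|w\|^2\le\langle wLw\rangle+CE^2,\qquad \langle w(Lr-G''u)\rangle=O(E). \tag{18}
$$

The invariant $H$ is exactly

$$
H=2\varepsilon\langle G'w\rangle+\varepsilon^4\langle rLr\rangle+2\varepsilon^2\langle wLr\rangle+\langle wLw\rangle .
$$

Its first term is fixed by the remaining Casimir, $\langle G(y+\zeta)\rangle=O(\delta)$. Expanding this Casimir, with $\langle G'u\rangle=\langle G''u^2\rangle=0$, gives

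$$
\begin{aligned}
\langle G'w\rangle={}&-\varepsilon\langle G''uw\rangle-\tfrac12\Gamma h\varepsilon-\varepsilon^3\big(\langle G''ur\rangle+\tfrac16\langle G'''u^3\rangle\big)\\
&+O(\delta+\chi^4+\chi^2\|w\|+\|w\|^2).
\end{aligned}
$$

Substitute this into $H$, use (13) and (18), and absorb the small multiples of $\|w\|^2$. The result is

$$
\Lambda\varepsilon^4-\Gamma h\varepsilon^2+c\|w\|^2\le C(\delta+\chi^5). \tag{19}
$$

Since $\varepsilon$ is small, (19) first gives $\varepsilon^4+\|w\|^2\le C(h^2+\delta)$. Its right side is then at most $C(\delta+h^{5/2})$, and hence

$$
\varepsilon^2\le\Gamma h/\Lambda+C(h^{5/4}+\delta^{1/2}).
$$

Also $d\le\varepsilon\|u\|+C(h+\delta^{1/2})$. By continuity $d$ stays small, so these estimates hold for all time.

### C. Long boxes

For $2q\ne\kappa_0$, completing the square in (16) on each chain gives

$$
\begin{aligned}
\frac{\Lambda}{2q^2}={}&\langle|f|^2\operatorname{Re}f\rangle+\frac4z\langle|f|^2\rangle\langle\sin x\operatorname{Im}f\rangle-2\sum_{|n|\ge2}\frac{n^2+F}{n^2-1}\,|(\operatorname{Im}f)_n|^2\\
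&-T_2+\frac{|\langle f^2\rangle-T_1|^2}{T_0},
\end{aligned} \tag{20}
$$

where $z=q\mu_{\rm th}$ and

$$
T_0=(L^{-1}b^2,b^2),\qquad T_1=(L^{-1}(fb^2),b^2),\qquad T_2=(L^{-1}(fb^2),fb^2).
$$

Take $F_0=0$, which covers CHM with $\rho=\infty$ and EHM with any $\rho$. Let $q\to0$ at fixed $F$. By (12), $z=(\sqrt2q^2/K)(1+O(q^2))$. The power series of $J_n$ then give, uniformly in $x$,

$$
f=i\sqrt2\sin x+O(q^2).
$$

On the chain $2q$ we have $1/\ell_0=-4q^2/K+O(q^4)$ and $1/\ell_{\pm1}=K/(4q^2)+O(1)$, while the other $1/\ell_n$ are bounded. Therefore

$$
T_0=-\frac{3q^2}{K}+O(q^4),\qquad T_1=\frac12+O(q^2),\qquad T_2=\frac K{4q^2}+O(1).
$$

The right side of (20) is $(2-\tfrac14-\tfrac34)K/q^2+O(1)$. Thus $\Lambda=2K+O(q^2)$, which is positive. To relative order $q^2$ we also have $\Gamma=2\sqrt2\,q$, $\|u\|^2=2$ and $\mu_{\rm th}=\sqrt2\,q/K$.

**Result 4.** *If $\Lambda>0$, then for all sufficiently small $h=\mu-\mu_{\rm th}\ge0$ and $\delta=d(0)$,*

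$$
\sup_t d(t)^2\le\frac{\Gamma\|u\|^2}{\Lambda}\,h+C\big(h^{5/4}+\delta^{1/2}\big).
$$

*In particular, the carrier is stable at the threshold itself. The hypothesis holds for all small $q$ in CHM with $\rho=\infty$ and in EHM. In these cases, as $\delta\to0$ and to leading order in $h$, the fraction of the enstrophy lying outside the carrier never exceeds $(4+O(q^2))(M/M_{\rm th}-1)$.*

## VI. Summary

We have replaced the 4MT criterion for the zonal MI of a meridional wave by the exact condition $\Delta<0$, given in closed form by (10) and (11). Apart from a discrete set of amplitudes, this condition decides nonlinear stability in CHM and EHM. Below threshold, the Casimirs constrain the zonal modes so strongly that the wave survives for all time. Above it, a zonal flow of finite size develops.

The 4MT always overestimates the first threshold, and it misses the stable windows at large amplitude. Its prediction of suppression for $M\le\sqrt{2/27}$ is exact.

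The stability statements concern disturbances with the same period in $x$ as the carrier. Wider boxes admit off-zonal resonant instabilities [6,7], which our results do not exclude. We have not treated the off-zonal bifurcation or the Hasegawa–Wakatani model discussed in [2]. Result 4 is an upper bound only, and we have determined the sign of $\Lambda$ only in the long boxes specified there.
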